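\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact $m$-core organization of directed complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-cores of a directed network are the nested subgraphs left by leaf removal when a leaf may be pruned only if it has at most $m$ edges in the opposite direction. They have been studied by numerical integration of truncated rate equations, which indicated that all of them emerge continuously. We reduce the problem to four self-consistency equations and prove that, under a stability condition, these are asymptotically exact for any joint in,out-degree distribution with a finite mean. For directed Erd\H{o}s--R\'enyi graphs we solve the equations and classify every transition. The $0$-core grows quadratically from its birth point, the $1$-core and the $2$-core emerge with a jump and a square-root singularity, and all remaining $m$-cores are born continuously and simultaneously at mean in-degree $e$. The discontinuity of the $1$-core is a general property of networks with symmetric degree distributions. Both jumps occur in scale-free networks with the static model degree distribution for every exponent $\gamma>2$.
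\end{abstract}

\maketitle

\section{Introduction}

Pruning algorithms expose the dense parts of a network. Deleting vertices of degree below $k$ gives the $k$-core, which for $k\geq3$ typically appears in a hybrid transition, that is, with a jump followed by a square-root singularity \cite{PSW,DGM}. Deleting leaves together with their neighbors, as Karp and Sipser did to construct matchings \cite{KS}, gives a different subgraph, the core. In Erd\H{o}s--R\'enyi graphs the core appears continuously at mean degree $e$ \cite{KS,AFP,BG}.

Cores of directed networks attracted attention because of their role in controllability \cite{LSB}. Liu, Cs\'oka, Zhou, and P\'osfai \cite{Liu} obtained self-consistency equations for the core from the bipartite representation of a digraph, see also Ref.~\cite{ZZ}. They found a continuous transition when the in- and out-degree distributions coincide and a hybrid one otherwise. Chatterjee, Lee, and Zhu \cite{CLZ} proved the corresponding formula for undirected networks with bounded degrees, assuming a linearly stable solution. General convergence theorems for message passing near a stable fixed point were given in Ref.~\cite{CLR}.

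Azimi-Tafreshi, Dorogovtsev, and Mendes \cite{ADM} noticed that a digraph contains a whole hierarchy of cores. A vertex with a single outgoing edge can have any number of incoming edges, and vice versa. Pruning only the leaves for which this number is at most $m$ produces the $m$-core. The ordinary, or main, core corresponds to $m=\infty$. For finite $m$ the rule couples the two halves of a vertex, so the equations of Ref.~\cite{Liu} do not apply. (It also differs from the later undirected generalization in Ref.~\cite{AOD}.) The authors of Ref.~\cite{ADM} wrote an infinite system of rate equations for symmetric degree distributions and integrated a truncation of it numerically. They concluded that every $m$-core of the directed Erd\H{o}s--R\'enyi graph is born continuously and grows linearly. They left open the exactness of their approach and the case of scale-free networks with exponent $\gamma<3$. We know of no later solution for finite $m$.

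Here we solve the $m$-core problem for uncorrelated networks. The degree distribution may be asymmetric, may couple the in- and out-degree of a vertex, and may have infinite variance. The solution changes the picture of Ref.~\cite{ADM}. In Erd\H{o}s--R\'enyi graphs, continuous birth with linear growth occurs only for $m\geq3$. The $1$- and $2$-cores have hybrid transitions, although the in- and out-degree distributions coincide.

Section~\ref{s2} contains the equations and the proof of their exactness. In Sec.~\ref{s3} we find the mechanism of the jump in symmetric networks and then treat Erd\H{o}s--R\'enyi, exponential, and scale-free networks.

\section{Uncorrelated networks}
\label{s2}

\subsection{Leaf removal algorithm}

Split each vertex into two \emph{ports}, one holding its incoming edges and the other its outgoing edges, and call them twins. A port is an $m$-leaf if it has exactly one edge and its twin has at most $m$ edges. A step of the algorithm of Ref.~\cite{ADM} selects an $m$-leaf $u$ and deletes all edges of the port $v$ at the other end of its edge. When no $m$-leaves are left, the remaining edges and the vertices that they touch form the $m$-core. We allow $m=0,1,\ldots,\infty$.

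As for the ordinary core \cite{BG}, the order of the steps is irrelevant. Let two steps $(u,v)$ and $(u',v')$ be available. If $v=v'$, they have the same effect. If $v=u'$, then $v'=u$, and both delete the same single edge. Otherwise the steps commute, because neither deletes the edge of the other leaf and degrees never increase. Induction on the number of edges then shows that the final graph is unique.

We will use a slowed version of the algorithm, which deletes one edge at a time. Regard an edge as a pair of stubs, which are \emph{free} until it is deleted. Each deletion transmits a signal $\alpha$ or $\beta$. These signals correspond to the two removal categories of Ref.~\cite{Liu}. Put $R(u)=0$ if the port $u$ has received $\alpha$, and otherwise let $R(u)$ be its number of free stubs. A free stub at $u$ is
\begin{itemize}
\item $\alpha$-\emph{ready} if $R(u)=1$ and the twin of $u$ has $R\leq m$,
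\item $\beta$-\emph{ready} if $u$ has received $\alpha$.
\end{itemize}
At each step the first ready stub, in a fixed ordering of the stubs, sends its signal to its partner, and their edge is deleted. We call these two stubs the sender and the receiver.

This process also ends in the $m$-core. To see this, follow the graph of undeleted edges neither of whose ports has received $\alpha$. It changes only when a port receives its first $\alpha$, and that change is a legal step of the original algorithm. When no stub is ready, this graph contains all undeleted edges and has no $m$-leaves.

\subsection{Self-consistency equations}

We use the configuration model with $N$ vertices and $L$ edges, in which out-stubs are paired with in-stubs uniformly at random. Loops and multiple edges are kept. As $N\to\infty$, the fraction of vertices with in-degree $j$ and out-degree $k$ tends to a probability distribution $P(j,k)$, and
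\begin{equation}
L/N\to c=\sum_{j,k}jP(j,k)=\sum_{j,k}kP(j,k),\qquad 0<c<\infty .
\label{mean}
\end{equation}
No other moment is assumed to be finite.

Let the subscripts $-$ and $+$ refer to in- and out-stubs. Our variables are $z=(a_-,x_-,a_+,x_+)$ with $0\leq a_\pm\leq x_\pm\leq1$. Informally, $a$ and $1-x$ are the probabilities that a stub is offered $\alpha$ and $\beta$ by its partner. We call $I_\pm=(a_\pm,x_\pm)$ the \emph{windows} and denote their lengths by $y_\pm=x_\pm-a_\pm$.

Give every stub an independent uniform label in $(0,1)$. For a port with window $(a,x)$, put $\tilde R=0$ if one of its labels is at most $a$. Otherwise let $\tilde R$ be the number of its labels in the window. A port with $j$ stubs has $\tilde R>m$ with probability
\begin{equation}
H_m(j;a,x)=\sum_{r>m}\binom jr(x-a)^r(1-x)^{j-r}.
\end{equation}
The self-consistency equations are
\begin{eqnarray}
a_-&=&F^a_-(z)\equiv\sum_{j,k}\frac{kP(j,k)}{c}\,(1-x_+)^{k-1}\,[1-H_m(j;a_-,x_-)],
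\label{Fa}
\\
x_-&=&F^x_-(z)\equiv\sum_{j,k}\frac{kP(j,k)}{c}\,(1-a_+)^{k-1},
\label{Fx}
\end{eqnarray}
together with the two equations obtained by exchanging the roles of in and out. We abbreviate them as $z=F(z)$. For $m=\infty$ we have $H_m=0$, and they become the equations of Ref.~\cite{Liu}.

Write $z\preceq z'$ if $a_\pm\leq a'_\pm$ and $x_\pm\geq x'_\pm$. The map $F$ is continuous and sends the domain of $z$ into itself. It preserves the order $\preceq$, since $\tilde R$ cannot increase when a window shrinks. Its iterates starting from $(0,1,0,1)$ therefore converge to the least solution $z^*$, the one with the widest windows. We call $z$ a \emph{barrier} if $y_\pm>0$, $F^a_\pm(z)<a_\pm$, and $F^x_\pm(z)>x_\pm$. We call $z^*$ \emph{stable} if it is a limit of barriers. Our general result is the following.

\emph{If $y_-^*y_+^*=0$, the $m$-core has $o(N)$ vertices and edges. If $y_-^*y_+^*>0$ and $z^*$ is stable, its numbers of edges and vertices, divided by $N$, converge to}
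\begin{eqnarray}
l_m&=&c\,y_-y_+,
\label{l}
\\
n_m&=&1-\sum_{j,k}P(j,k)\,[1-H_1(j;a_-,x_-)]\,[1-H_1(k;a_+,x_+)]
\nonumber
\\
&&{}+\delta_{m,0}\,y_-y_+\sum_{j,k}jk\,P(j,k)(1-x_-)^{j-1}(1-x_+)^{k-1},
\label{n}
\end{eqnarray}
\emph{evaluated at $z^*$. The final in,out-degrees of a random vertex are asymptotically distributed as $(\tilde R_-,\tilde R_+)$, except that an entry equal to $1$ is replaced by $0$ if the other entry is at most $m$.}

Here and below, limits of random quantities are in probability. We will see that the stability condition cannot simply be omitted.

\subsection{Exactness of the equations}

We construct the network while pruning it, using the labels to choose partners. This idea comes from the treatments of the $k$-core by Kim \cite{Kim} and by Janson and Luczak \cite{JL}. To accommodate two signals, we consume the labels from both ends of the unit interval. The proof has five steps.

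(1) Pairing the stubs. Pair a sender of $\alpha$ with the free stub of the opposite direction that has the smallest label, and a sender of $\beta$ with the one that has the largest label. When no stub is ready, the pruning stops. Complete the network by repeatedly pairing the first unpaired out-stub with the unpaired in-stub of smallest label.

This procedure uses only the rankings of the out-labels and of the in-labels, for which there are $(L!)^2$ equally likely possibilities. It produces a pairing $\mathcal M$ of the stubs and a pairing $\Pi$ of their ranks. Conversely, $\mathcal M$ determines the sequence of senders, signals, and receivers, including the completion stage. Given also $\Pi$, we recover the ranks one step at a time: the receiver has the smallest or largest unused rank, and the sender has the rank paired with it by $\Pi$.

The map from rankings to $(\mathcal M,\Pi)$ is thus injective. It is a bijection, because both sets have $(L!)^2$ elements. Hence $\mathcal M$ is uniform, as the configuration model requires. Moreover, $\Pi$ is uniform and independent of the ordered values of the labels. So if we represent each edge by the point (out-label, in-label), we obtain a set of $L$ independent uniform points in the unit square.

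(2) Reading the state from the labels. At any moment of the pruning, let $a_\pm$ be the largest label of a $\pm$ stub that has received $\alpha$, and $x_\pm$ the smallest label of one that has received $\beta$. The initial values are $0$ and $1$. The windows shrink with time. Free stubs have labels inside their windows, and receivers have labels outside.

Call a stub $\alpha$-\emph{marked} if all other labels of its port are at least $x$ and the twin port has $\tilde R\leq m$. Call it $\beta$-\emph{marked} if another label of its port is at most $a$. The two marks are mutually exclusive, and they persist as the windows shrink.

We claim that a free stub is ready for a signal exactly when it has the corresponding mark. If its port $u$ has received $\alpha$, it is both $\beta$-ready and $\beta$-marked. Otherwise $u$ contains no senders, so each of its stubs is free or has received $\beta$, and the labels describe $u$ correctly. It remains to compare the tests $R\leq m$ and $\tilde R\leq m$ for the twin. By the same reasoning, $R=\tilde R$ for every port that has not sent $\alpha$. A port that has sent $\alpha$ has $R=0$ and $\tilde R\leq1$, so the tests agree for $m\geq1$. For $m=0$ the twin cannot have sent $\alpha$, since this would require $R(u)=0$. This proves the claim.

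(3) Counting the ready stubs. By step (2), the $\alpha$-marked out-stubs with labels in $I_+$ are the $\alpha$-ready out-stubs together with the past out-senders of $\alpha$ whose labels lie in $I_+$. These past senders correspond exactly to the points in the rectangle $I_+\times[0,a_-]$. Indeed, such a point is a deleted edge whose out-stub is not a receiver, so its in-stub is a receiver with label at most $a_-$. For $\beta$ the rectangle is $I_+\times[x_-,1]$. The undeleted edges are the points in $I_+\times I_-$.

By the Glivenko--Cantelli theorem, the number of points in a rectangle is $L$ times its area, up to an error $o(N)$ uniform over rectangles. For a fixed $z$, the mean numbers of $\alpha$- and $\beta$-marked out-stubs with labels in $I_+$ are $Ly_+F^a_-(z)+o(N)$ and $Ly_+[1-F^x_-(z)]+o(N)$. Each count is a sum of independent contributions of vertices, bounded by $1+j+k$. By Eq.~(\ref{mean}) the degrees are uniformly integrable and the largest one is $o(N)$, so the variances are $o(N^2)$.

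These estimates are also uniform in $z$. Divide $[0,1]$ into $K$ equal cells and round the four coordinates of $z$ down to this grid. Only vertices with a label in one of the four cells involved are affected. For each of the finitely many choices of cells, their total contribution is at most
\[
N\sum_{j,k}P(j,k)(1+j+k)\min\{1,2(j+k)/K\}+o(N),
\]
and the sum tends to zero as $K\to\infty$.

Subtracting the two counts, we find that the numbers of ready out-stubs satisfy
\begin{equation}
Q^\alpha_+/L=y_+[F^a_-(z)-a_-]+o(1),\qquad
Q^\beta_+/L=y_+[x_--F^x_-(z)]+o(1),
\label{Q}
\end{equation}
uniformly over the whole pruning process. The same holds with $+$ and $-$ exchanged.

(4) Barriers are not crossed. Fix a barrier $z'$, and suppose that some step is the first to violate $z\preceq z'$. Say it moves $a_-$ beyond $a'_-$, the other three cases being analogous. Just before this step we have $y_+\geq y'_+>0$, and the rectangle $I_+\times(a_-,a'_-]$ contains no points. Hence $a_-=a'_--o(1)$. Since $Q^\alpha_+\geq0$, Eq.~(\ref{Q}) and monotonicity give
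\[
F^a_-(z')\geq F^a_-(z)\geq a'_--o(1).
\]
This contradicts the definition of a barrier. So $z\preceq z'$ throughout, with probability tending to $1$.

(5) The final state. At the end, all four numbers $Q$ vanish. By Eq.~(\ref{Q}) and compactness, the final $z$ is within $o(1)$ of the set on which either $y_-y_+=0$ or $F(z)=z$. Every solution of $F(z)=z$ satisfies $z\succeq z^*$. Therefore $y_-y_+\leq y^*_-y^*_++o(1)$, which proves the first assertion.

If $y_-^*y_+^*>0$ and $z^*$ is stable, apply step (4) to barriers arbitrarily close to $z^*$. The only point of the above set with $z\preceq z^*$ is $z^*$ itself, so the final $z$ tends to $z^*$. This gives Eq.~(\ref{l}). By step (2), the stubs that remain free are exactly the unmarked stubs with labels in their windows. This is the stated rule for the final degrees, and the uniform estimate of step (3) applies to the number of vertices with any given final degrees. A vertex ends isolated exactly when $\tilde R_-\leq1$ and $\tilde R_+\leq1$, apart from the case $\tilde R_-=\tilde R_+=1$ with $m=0$. This gives Eq.~(\ref{n}) and completes the proof.

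\section{Symmetric networks}
\label{s3}

\subsection{Origin of the discontinuity}
\label{s3a}

Let $P(j,k)=P(k,j)$. The iterates of $F$ are then symmetric, and we drop the subscripts $\pm$. Put $f(v)=\sum_{j,k}kP(j,k)v^{k-1}/c$, and let $x_0$ be the unique root of $x_0=f(1-x_0)$. Substituting $x=f(1-a)$ into Eq.~(\ref{Fa}) leaves one equation,
\begin{equation}
a=\Phi(a)\equiv F^a\big(a,f(1-a)\big),\qquad 0\leq a\leq x_0 .
\label{Phi}
\end{equation}
It always has the trivial root $a=x_0$, for which $y=0$, and $a^*$ is its smallest root. If $\Phi(a)<a$, then $(a,f(1-a)-\eta)$ is a barrier for small $\eta>0$. For $0<a^*<x_0$, minimality gives $\Phi'(a^*)\leq1$, and the solution is stable whenever $\Phi'(a^*)\neq1$.

Assume that $P(j,k)>0$ for some $j\geq2$ and $k\geq1$, so that $0<x_0<1$. We measure the distance between distributions by $\sum(1+j+k)|P'(j,k)-P(j,k)|$. The $1$-core then has a gap.

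\emph{For $m=1$ there is an $\eta>0$ such that every symmetric distribution close enough to $P$ has either $y^*=0$ or $y^*\geq\eta$. Thus $l_1$ cannot rise continuously from zero along any continuous family of such distributions.}

To prove this, note that the series for $\Phi$ converge uniformly in a complex neighborhood of $x_0$. So $\Phi$ and $\Phi'$ depend continuously on $P$ there. Put $\nu=f'(1-x_0)$. Near $x_0$, the term containing $H_m$ contributes $-K_my^{m+1}+O(y^{m+2})$ to $\Phi$, where
\begin{equation}
K_m=\sum_{j,k}\frac{kP(j,k)}{c}\binom{j}{m+1}(1-x_0)^{j+k-m-2}.
\end{equation}
In particular, $\Phi'(x_0)=\nu^2$ for all $m\geq1$.

If $\nu<1$, then $\Phi'<1$ in a fixed neighborhood of $x_0$ for all nearby distributions. This neighborhood contains no nontrivial root, which gives the gap, in fact for every $m\geq1$.

If $\nu>1$, then $\Phi(a)<a$ just below $x_0$. If $\nu=1$, write $f_2$ and $f_3$ for the second and third derivatives of $f$ at $1-x_0$. Taylor expansion gives
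\begin{equation}
\Phi(x_0-\epsilon)-(x_0-\epsilon)=\Big(\frac{f_2^2}{2}-\frac{f_3}{3}\Big)\epsilon^3-K_m(2\epsilon)^{m+1}+O(\epsilon^4+\epsilon^{m+2}).
\label{taylor}
\end{equation}
For $m=1$ this is again negative for small $\epsilon>0$, since $K_1>0$. In both cases the strict inequality $\Phi(a)<a$ at a fixed $a<x_0$ persists for nearby distributions and forces $a^*<a$. This proves the gap.

Equation~(\ref{taylor}) shows why small $m$ is special. For the main core the leading nonlinearity is cubic. Leaves blocked by their twins add a term of order $m+1$, which dominates for $m=1$ and competes with the cubic term for $m=2$. If the in- and out-degrees are independent, then $K_2=cx_0f_2/6$. For $m=2$ the right-hand side of Eq.~(\ref{taylor}) is then negative for small $\epsilon>0$ provided that
\begin{equation}
3f_2^2-2f_3<8cx_0f_2 .
\label{crit2}
\end{equation}

\subsection{$m$-cores in Erd\H{o}s--R\'enyi graphs}

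Let each directed edge be present independently with probability $c/N$. This graph is a multigraph with independent Poisson edge multiplicities, conditioned on being simple. The conditioning event has probability bounded away from zero, and the multigraph is a configuration model given its degrees. So Sec.~\ref{s2} applies, with independent Poisson degrees of mean $c$.

Put $s=ca$, $t=cx$, and $\lambda=t-s$. Let $p_i=e^{-\lambda}\lambda^i/i!$ and $\pi_m=\sum_{i>m}p_i$. Equations~(\ref{Fa}) and (\ref{Fx}) become
\begin{equation}
t=ce^{-s},\qquad s=ce^{-t}(1-e^{-s}\pi_m).
\end{equation}
Eliminating $c$ gives
\begin{equation}
\Psi(t,\lambda)\equiv t(1-e^{-\lambda})+te^{-t}\pi_m-\lambda=0 .
\end{equation}
Define $T=\lambda/(1-e^{-\lambda})$, $S=T-\lambda$, and $\mu=\pi_m/(1-e^{-\lambda})\in[0,1]$. The nontrivial solutions then have the parametric form
\begin{equation}
t\,(1+\mu e^{-t})=T,\qquad c=C_m(\lambda)\equiv t\,e^{t-\lambda},\qquad\lambda>0 .
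\label{param}
\end{equation}
The left-hand side of the first equation increases with $t$ and is below $T$ at $t=\lambda$. So it has a unique root, and $s=t-\lambda>0$.

The solution $z^*$ corresponds to the largest root $\lambda$ of $C_m(\lambda)=c$, and it is trivial if there is no positive root. Equations~(\ref{l}) and (\ref{n}) give
\begin{equation}
l_m=\lambda^2/c,\qquad n_m=1-(1-e^{-s}\pi_1)^2+\delta_{m,0}\,\lambda^2e^{-2t}.
\label{sizes}
\end{equation}
Clearly $C_m\to\infty$ as $\lambda\to\infty$. For all $m\geq1$ we have $C_m(0)=e$, while $C_0(0)=t_0e^{t_0}$, where $t_0(1+e^{-t_0})=1$. The transitions are determined by the following fact.

\emph{For $m=0$ and for $3\leq m\leq\infty$, $C_m'(\lambda)>0$ at all $\lambda>0$. For $m=1,2$, the function $C_m$ has a single critical point $\lambda_m$ on $(0,\infty)$. It is a nondegenerate minimum, with $\lambda_m>1$ and $C_m(\lambda_m)<e$.}

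In the proof we write $p=p_m$ and $\pi=\pi_m$, so that $d\pi/d\lambda=p$. Along the curve $t=ce^{-s}$ we have $\Psi=c[a-\Phi(a)]$. Differentiating, we find at a solution
\begin{equation}
1-\Phi'=t\,\Psi_t\,\frac{C_m'}{C_m}=-t\Psi_t-(1+t)\Psi_\lambda=\Delta,
\qquad
\Delta\equiv1-st-te^{-t}[\pi+(1+t)p].
\label{Delta}
\end{equation}
Here $\Psi_t=1-e^{-\lambda}+(1-t)e^{-t}\pi>0$. So $C_m'$ has the sign of $\Delta$, and $\Delta>0$ implies stability. Since $T-t=S-s=\mu te^{-t}$, we can also write
\begin{equation}
\Delta=1-ST-te^{-t}W,\qquad W=\pi+(1+t)p-\mu(S+t).
\label{W}
\end{equation}

We need a few elementary bounds. From $S+T=\lambda\coth(\lambda/2)\geq2$ we get $1-S\leq\lambda/2\leq T-1$. The series $1/(ST)=\sum_{i\geq0}2\lambda^{2i}/(2i+2)!$ lies between $1+\lambda^2/12$ and $\sum_{i\geq0}(\lambda^2/12)^i$, so
\begin{equation}
\frac{\lambda^2}{12+\lambda^2}\leq1-ST\leq\frac{\lambda^2}{12}.
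\label{ST}
\end{equation}
For $m\geq1$ we have $\mu\leq1-S$, and hence
\begin{equation}
T\geq t\geq T-(1-S)/e\geq1 .
\label{tb}
\end{equation}

(1) The case $m=0$. Here $\mu=1$ and
\[
W=1-S-\frac{\lambda}{1+e^{-t}}\leq\lambda\Big(\frac12-\frac1{1+e^{-t}}\Big)<0,
\]
so $\Delta>0$. As $\lambda\to0$, the ratio $\Delta/\lambda$ stays bounded away from zero and $\Psi_t=O(\lambda)$. Thus also $C_0'(0)>0$.

(2) The case $m\geq3$. For $m=\infty$ we have $W=0$ and $\Delta>0$. For finite $m$, the inequalities $\mu\geq\pi$ and $t\geq1$ give $W\leq(1+t)p$. Since $t(1+t)e^{-t}\leq e^{-1}+4e^{-2}<1$, we have $te^{-t}W<p$. The maximum of $p_i$ over $\lambda$ is $i^ie^{-i}/i!$, which decreases with $i$. Therefore
\[
\frac{12+\lambda^2}{\lambda^2}\,p=\frac{12\,p_{m-2}}{m(m-1)}+p_m\leq\frac2e+0.23<1,
\]
and Eq.~(\ref{ST}) gives $\Delta>0$.

(3) The case $m=1,2$ with $\lambda\leq1$. We show that $\Delta<0$. By Eq.~(\ref{tb}), $1\leq t<1.6$. Write $W=(p+\pi-\mu S)+tp(1-\mu/p)$. Since $\mu S=ST\pi/\lambda\leq\pi/\lambda$, the first bracket is at least
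\[
p+\pi-\frac\pi\lambda=\frac{\lambda^m}{m!}\int_0^1v^{m-1}(m-v)e^{-\lambda v}dv\geq\frac{\lambda^m}{e\,m!}.
\]
Here we used that the integral decreases with $\lambda$ and equals $1/e$ at $\lambda=1$. The ratio $\mu/p=T\sum_{i\geq1}m!\,\lambda^{i-1}/(m+i)!$ increases with $\lambda$. At $\lambda=1$ it equals $e(e-2)/(e-1)<1.14$ for $m=1$ and $e(2e-5)/(e-1)<0.7$ for $m=2$.

For $m=1$ this gives $W\geq\lambda(e^{-1}-0.224e^{-\lambda})$. The bracket is concave, positive at $\lambda=0$, and above $0.28$ at $\lambda=1$, so $W\geq0.28\lambda^2$. Also $te^{-t}>0.32$. For $m=2$ we get $W\geq\lambda^2(1+0.3t)/(2e)$. The function $te^{-t}(1+0.3t)$ is log-concave and exceeds $0.47$ at both $t=1$ and $t=1.6$. In both cases $te^{-t}W>\lambda^2/12$, and so $\Delta<0$.

(4) The case $m=1,2$ with $\lambda\geq1$. We show that $\Delta'>0$ at every zero of $\Delta$. At such a zero $C_m'=0$, so $t'=t/(1+t)$ and $s'=-1/(1+t)$. Differentiate Eq.~(\ref{Delta}) using $p'=p_{m-1}-p$, and eliminate $st$ using $\Delta=0$. The result is
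\begin{equation}
(1+t)\Delta'=t-1-te^{-t}\big[(1+t)^2p_{m-1}-t(1+2t)p-t\pi\big].
\end{equation}
For $\lambda\geq1$ we have $p\geq p_{m-1}/2$, $\pi\geq p_{m-1}/6$, and $p_{m-1}\leq1/e$. The square bracket is therefore at most $(1+4t/3)/e$, and the subtracted term is at most $e^{-2}+\frac{16}{3}e^{-3}<0.41$. The lower bound $T-(1-S)/e$ in Eq.~(\ref{tb}) increases with $\lambda$, because both $T+S$ and $T-S$ do, and it exceeds $1.42$ at $\lambda=1$. Hence $\Delta'>0$.

It follows that $\Delta$ has at most one zero. It has one, since $C_m$ first decreases from $e$ and eventually diverges. This completes the proof.

\begin{table}[t]
\caption{Birth of the $m$-cores in the directed Erd\H{o}s--R\'enyi graph. The decimals are rounded evaluations of Eqs.~(\ref{param}) and (\ref{sizes}) and are not used in the proofs.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m$ & birth point $c_m$ & jump of $n_m$ & jump of $l_m$ & growth above $c_m$\\
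\hline
$0$ & $t_0e^{t_0}\approx1.274$ & none & none & $(c-c_0)^2$\\
$1$ & $\min C_1\approx2.229$ & $0.37$ & $0.55$ & $(c-c_1)^{1/2}$\\
$2$ & $\min C_2\approx2.641$ & $0.34$ & $0.48$ & $(c-c_2)^{1/2}$\\
$3,4,\ldots,\infty$ & $e$ & none & none & $c-e$
\end{tabular}
\end{ruledtabular}
\end{table}

The birth point of the $m$-core is thus $c_m=\inf_\lambda C_m(\lambda)$. Below it the $m$-core has $o(N)$ vertices. Above it $z^*$ is always stable, and Eq.~(\ref{sizes}) is asymptotically exact. Inverting $C_m$ near its infimum gives Table~\ref{t1}.

For $m=1,2$, the bounds $\lambda_m>1$ and $c_m<e$ show that the $m$-core has more than $N/e$ edges as soon as it appears. As a simple check, at $\lambda=1.1$ Eq.~(\ref{param}) gives $t\approx1.4977$ for $m=1$ and $t\approx1.6006$ for $m=2$. These values give $C_1\approx2.229$ and $C_2\approx2.641$, both below $e$. The jump also shows why Sec.~\ref{s2} needs a stability condition. Mean degrees approaching $c_1$ slowly enough from above and from below produce the same limiting $P$ but different $1$-cores.

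For $m\geq3$, expansion of Eq.~(\ref{param}) gives $\ln C_\infty=1+\lambda^2/24+O(\lambda^4)$ and $\ln C_\infty-\ln C_m\simeq2\lambda^m/[e(m+1)!]$. So, as $c\to e$ from above,
\begin{equation}
n_m\simeq l_m\simeq\frac{24}{e^2}(c-e),\qquad
l_m-l_\infty\simeq\frac{48}{e^2(m+1)!}\Big[\frac{24(c-e)}{e}\Big]^{m/2}.
\end{equation}
Moreover, $\mu$ strictly decreases with $m$, so $C_m(\lambda)<C_{m+1}(\lambda)$. For every $c>e$, each of the infinitely many layers of the decomposition therefore holds a positive fraction of the edges. The coincidence of the $5$-core with the main core reported in Ref.~\cite{ADM} for $e<c<3$ is only approximate.

The first three rows of Table~\ref{t1} contradict the continuous, linear growth reported in Ref.~\cite{ADM}. In Eq.~(7) of the preprint of that work, the gain term draws the in-degree of a pruned out-leaf from $P(q_{in},0,t)$, whereas the pruning rule requires $P(q_{in},1,t)$. We do not know whether this affected the numerical results there.

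\subsection{$m$-cores in exponential and scale-free networks}

The other two families considered in Ref.~\cite{ADM} have independent in- and out-degrees, each Poisson with a random mean $cw$, where $\langle w\rangle=1$. An exponentially distributed $w$ gives the exponential degree distribution. The density
\[
(\gamma-1)w_0^{\gamma-1}w^{-\gamma},\qquad w\geq w_0=\frac{\gamma-2}{\gamma-1},
\]
gives the degree distribution of the static model \cite{Goh,CPS}. We allow any $\gamma>2$.

Define $\psi(t)=\langle we^{-tw}\rangle$, $M_i(t)=\langle(tw)^ie^{-tw}\rangle$, and $r=M_2/M_1$. With $s$, $t$, and $\lambda$ as before, the mean of $H_m$ is $h_m(s,t)=\langle e^{-sw}\pi_m(\lambda w)\rangle$. The nontrivial solutions of Eqs.~(\ref{Fa}) and (\ref{Fx}) form the set $Z$ of points $0<s<t$ with
\begin{equation}
G(s,t)\equiv M_1(t)[1-h_m(s,t)]-M_1(s)=0,\qquad c=C(s,t)\equiv t/\psi(s).
\label{G}
\end{equation}
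These functions are analytic for $s,t>0$, even when the degree variance diverges. On the trivial branch, $c=t/\psi(t)$ increases with $t$, and $\nu=r(t)$. We will see that $r(t^*)=1$ at a unique $t^*$. The value $c^*=t^*/\psi(t^*)$ is the main core threshold of Ref.~\cite{Liu}. For both families we obtain the following.

\emph{For every $m$, the result of Sec.~\ref{s2} determines the asymptotic size of the $m$-core for all $c$ outside an at most countable set. For $m=1,2$ there are birth points $0<c_1<c_2<c^*$ such that $y^*=0$ for $c<c_m$, while $y^*$ is bounded away from zero on an interval starting at $c_m$.}

(1) Properties of the weights. The proof uses only three properties:
\begin{equation}
r\text{ increases strictly and }r(t^*)=1,\qquad
\frac{M_3}{M_2}<2-\frac1e\ \text{ for }t\leq t^*,\qquad
M_1(t^*)\geq\frac14 .
\label{props}
\end{equation}
Note that $M_1'=\psi(1-r)$, so $t^*$ maximizes $M_1$. For exponential weights, $M_i=i!\,t^i/(1+t)^{i+1}$ and $t^*=1$, and all three properties are immediate.

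For the static model, $M_i=(\gamma-1)\zeta^{\gamma-1}\int_\zeta^\infty v^{i-\gamma}e^{-v}dv$ with $\zeta=w_0t$. So $M_{i+1}/M_i$ is the mean of $v$ with weight $v^{i-\gamma}e^{-v}$ on $[\zeta,\infty)$, and it increases strictly with $\zeta$. Since $r(0^+)=0$ and $r\geq\zeta$, the first property holds, and it suffices to check the second at $t^*$.

Because $v^{2-\gamma}$ decreases, comparison with the weight $e^{-v}$ gives $M_3/M_2\leq1+\zeta$. The weight $v^{1-\gamma}e^{-v}$ has logarithmic derivative at least $-1-(\gamma-1)/\zeta$, so a similar comparison gives $r-\zeta\geq\zeta/(\zeta+\gamma-1)$. At $t^*$ this reads $(\gamma-1)(1-\zeta)\geq\zeta^2$. Integrating the derivative of $(v-\zeta)v^{2-\gamma}e^{-v}$ over $[\zeta,\infty)$ and using $M_1=M_2$, we get
\[
M_3/M_2=2-(\gamma-1)(1-\zeta)\leq2-\zeta^2 .
\]
Hence $M_3/M_2\leq\min\{1+\zeta,2-\zeta^2\}\leq(1+\sqrt5)/2<2-1/e$.

For the third property, take $\zeta=e^{-1/(\gamma-1)}$. Then $tw=e^{(\xi-1)/(\gamma-1)}$ with a standard exponential variable $\xi$, and $tw$ lies between $1$ and $e^{\xi-1}$. The function $ve^{-v}$ is unimodal with its peak at $1$. Averaging over $\xi$ gives
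\[
M_1(t^*)\geq\frac1e\int_{1/e}^\infty\frac{e^{-v}}{v}\,dv>\frac1e\Big(-0.578+1+\frac1e-\frac1{4e^2}\Big)>\frac14,
\]
where we used the alternating series for the exponential integral.

(2) The set $Z$ is a regular curve. Let $m\geq1$. We first show that $t>t^*$ on $Z$. For $v\leq t^*$, Eq.~(\ref{props}) gives
\[
-M_1''(v)=\frac{2M_2-M_3}{v^2}>\frac{M_2}{ev^2}=-\frac{\psi'(v)}{e}.
\]
If $t\leq t^*$, we integrate twice and use $M_1'(t)\geq0$ and $M_1\leq1/e$ to obtain
\[
M_1(t)-M_1(s)>\frac1e\int_s^t[\psi(v)-\psi(t)]\,dv=\frac{h_1}{e}\geq M_1(t)\,h_m .
\]
Thus $G>0$ for $t\leq t^*$. On $Z$ we therefore have $M_1'(t)<0$, and since $\partial_th_m\geq0$, it follows that $G_t<0$.

For $m=0$ we have $h_0=\int_s^t\psi(v)dv$. The equations $G_s=G_t=0$ would give $1-r(s)=M_1(t)=[1-r(t)](1-h_0)$. This implies $r(t)\leq r(s)$, which is impossible. So for every $m$ the gradient of $G$ does not vanish on $Z$, and $Z$ is an analytic curve.

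(3) Stability. Along a level curve of $C$ we have $c[\Phi(a)-a]=G/\psi(s)$. Hence $\Phi'=1$ at a nontrivial root exactly when the root is a critical point of $C$ restricted to $Z$. An analytic function on an analytic curve has at most countably many critical values. Also $a^*>0$, because $\Phi(0)>0$. For all other $c$, the solution $z^*$ is therefore trivial or stable, which proves the first assertion.

(4) The jumps. At $c=c^*$ we have $cx_0=t$ and $c=t^2/M_1$ with $t=t^*$. In terms of $r_i=M_i/M_1$, we have $f_2=(c/t)r_3$ and $f_3=(c/t)^2r_4$. Condition (\ref{crit2}) becomes
\[
3r_3^2-2r_4<8M_1r_3 .
\]
It holds because $r_4\geq r_3^2$, by the Cauchy--Schwarz inequality and $r_2=1$, while $r_3<2\leq8M_1$ by Eq.~(\ref{props}).

So for both $m=1$ and $m=2$, Eq.~(\ref{taylor}) gives a point with $\Phi(a)<a$ at $c=c^*$. This inequality persists for slightly smaller $c$. Hence $c_m\equiv\inf_ZC<c^*$, and $c_m\geq t^*>0$ by step (2). At $c_m$ we have $\nu<1$, so the gap of Sec.~\ref{s3a} keeps the nontrivial roots away from $x_0$ as $c\to c_m$. The infimum is therefore attained at a point of $Z$.

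The function $C$ is not constant on any arc of $Z$. Otherwise $\Phi(a)=a$ would hold on an interval, and so everywhere by analyticity, contradicting $\Phi(0)>0$. Thus $C$ takes all values slightly above $c_m$ near its minimum point, where $t-s$ is bounded away from zero. This proves the jump. Finally, $h_1>h_2$, so a nontrivial root for $m=2$ at $c_2$ satisfies $\Phi(a)<a$ for $m=1$. This gives $c_1<c_2$.

\section{Conclusions}

The $m$-cores of an uncorrelated directed network are governed by four equations, which replace an infinite system of rate equations. We proved that their least solution gives the size and the degree distribution of the $m$-core whenever it is trivial or stable. Only a finite mean degree is needed, so the range $2<\gamma\leq3$ is included.

Leaves blocked by edges of the opposite direction act as a perturbation of order $m+1$ in the equation for the core. This perturbation rules out a continuous birth of the $1$-core in symmetric networks. It also makes the $2$-core discontinuous in all three families considered here. The directed Erd\H{o}s--R\'enyi graph has infinitely many distinct $m$-cores but exactly four birth points, with three different types of singularity.

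Several questions remain. For exponential and scale-free networks we determined the order of the transition only for $m=1$ and $m=2$, although Eq.~(\ref{G}) holds for all $m$. For infinite degree variance our proof concerns the configuration model with multiple edges kept, and the simple graph ensemble needs a separate argument. We also did not study the finite-size scaling at the birth points, which is known for the ordinary core at $c=e$ \cite{BC}.

\end{document}
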